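\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vf}{\bm{f}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Sharp uniform $W^{1,p}$ estimates for the Robin problem\\ in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $\dv(A\nabla u)=\dv\vf+F$ in a bounded Lipschitz domain of $\R^n$, with $(A\nabla u-\vf)\cdot\bm n+\alpha u=g$ on the boundary and $A$ bounded, measurable and elliptic. Whenever the Dirichlet and Neumann problems satisfy the $W^{1,p}$ estimate, so does the Robin problem, uniformly in the size of $\alpha$, provided $\alpha$ is a doubling reverse H\"older weight of exponent $\min\{\bar p-1,(n-1)\bar p/n\}$, where $\bar p=\max\{p,p'\}$. The assumptions on the two limit problems are necessary, and the exponent is optimal for every $p\ne2$. In particular, a lower bound on $\alpha$ is not enough. For $p>n$ we characterize the doubling coefficients whose multiples satisfy a uniform estimate.
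\end{abstract}

\section{Introduction and statement of main results}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected Lipschitz domain with boundary $\Gamma$, surface measure $\sigma$ and outer normal $\bm n$. Our subject is the problem
\begin{equation}\label{robin}
\left\{\begin{aligned}
\dv(A\nabla u)&=\dv\vf+F&&\text{in }\Omega,\\
(A\nabla u-\vf)\cdot\bm n+\alpha u&=g&&\text{on }\Gamma,
\end{aligned}\right.
\end{equation}
where $0\le\alpha\in L^1(\Gamma)$ and $\alpha\not\equiv0$. The matrix $A$ is real and measurable, not necessarily symmetric, with $A\xi\cdot\xi\ge\mu|\xi|^2$ and $|A|\le1/\mu$. In variational form, \eqref{robin} reads
\begin{equation}\label{weak}
a_\alpha(u,\varphi):=\int_\Omega A\nabla u\cdot\nabla\varphi+\int_\Gamma\alpha u\varphi
=\ell(\varphi):=\int_\Omega\vf\cdot\nabla\varphi-\int_\Omega F\varphi+\langle g,\varphi\rangle_\Gamma .
\end{equation}
We measure the data by the norm $\|\ell\|_{-1,p}$ of $\ell$ in $(W^{1,p'}(\Omega))^*$. By the Sobolev and trace theorems,
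\[
\|\ell\|_{-1,p}\le C\big(\|\vf\|_{L^p(\Omega)}+\|F\|_{L^{r(p)}(\Omega)}+\|g\|_{W^{-1/p,p}(\Gamma)}\big),
\]
where $r(p)=np/(n+p)$ if $p>n/(n-1)$, and $r(p)$ is any number larger than $1$ otherwise ($1$ is allowed if $p<n/(n-1)$).

To pass to the Dirichlet limit $\alpha\to\infty$ or the Neumann limit $\alpha\to0$, one needs a $W^{1,p}$ estimate that does not depend on the size of $\alpha$. This question was raised by Amrouche, Conca, Ghosh and Ghosh \cite{ACGG}. Their Theorem 1.1 asserts such an estimate for $1<p<\infty$, a $\mathcal C^1$ domain of $\R^3$, a symmetric $VMO$ matrix, and every sufficiently integrable $\alpha\ge\alpha_*>0$. Later work reached more general domains, but gave up the uniformity. Yang, Yang and Yuan \cite{YYY} obtained weighted estimates in Lipschitz, $\mathcal C^1$ and semi-convex domains. Dong and Li \cite{DL} treated systems, partially $BMO$ coefficients and a wider class of domains. In both papers the constant depends on an upper bound for $\alpha$. For non-tangential estimates in rough domains, see \cite{FYY}.

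Our aim is to determine when the uniform estimate holds. We shall see that the assertion of \cite{ACGG} is false for variable $\alpha$ whenever $p\ne2$. (Its proof borrows from the Dirichlet theory a boundary H\"older estimate independent of $\alpha$, Theorem 2.5 of the arXiv version, and this step is not justified.) Under a sharp condition on the oscillation of $\alpha$, however, the estimate holds in much greater generality.

Here are the assumptions. For $\vf\in L^2\cap L^p(\Omega)$, let $u_D\in H^1_0(\Omega)$ and $u_N\in H^1(\Omega)/\R$ solve $\int A\nabla u\cdot\nabla\varphi=\int\vf\cdot\nabla\varphi$ for all $\varphi$ in $H^1_0(\Omega)$ and in $H^1(\Omega)$, respectively. We consider the properties
\[
(D_p):\quad\|\nabla u_D\|_{L^p(\Omega)}\le K\|\vf\|_{L^p(\Omega)},\qquad\qquad
(N_p):\quad\|\nabla u_N\|_{L^p(\Omega)}\le K\|\vf\|_{L^p(\Omega)} .
\]
Put $\Gamma(x,r)=\Gamma\cap B(x,r)$ and $\alpha_r(x)=r^{1-n}\int_{\Gamma(x,r)}\alpha$. We write $\alpha\in\mathcal B_q(M)$ if, for all $x\in\Gamma$ and $0<r\le\operatorname{diam}\Omega$,
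\begin{align}
\alpha_{2r}(x)&\le M\alpha_r(x),\label{doub}\\
\Big(r^{1-n}\int_{\Gamma(x,r)}\alpha^q\Big)^{1/q}&\le M\alpha_r(x).\label{rh}
\end{align}
These conditions are unchanged when $\alpha$ is multiplied by a positive number. They hold for constants, for functions with bounded ratio $\sup\alpha/\inf\alpha$, and for $|x-x_0|^{a}$ with $a>-(n-1)/q$. Thus $\alpha$ may be unbounded and may have zeros. Finally, set
\begin{equation}\label{qp}
q(p)=\min\Big\{\bar p-1,\ \frac{(n-1)\bar p}{n}\Big\},\qquad\bar p=\max\{p,p'\}.
\end{equation}

For $\ell\in(H^1(\Omega))^*$, and so always when $p>2$, ``the solution'' is the finite energy solution of Proposition \ref{exist}. For $p<2$ the estimates below extend the solution operator to all data by continuity; see also Remark \ref{unique}.

\begin{theorem}\label{main}
Let $1<p<\infty$, $p\ne2$. Assume $(D_p)$ and $(N_p)$, and let $\alpha\in\mathcal B_{q(p)}(M)$. Then the solution of \eqref{robin} satisfies
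\begin{equation}\label{est1}
\|u\|_{W^{1,p}(\Omega)}\le C\Big(1+\frac1{\int_\Gamma\alpha}\Big)\|\ell\|_{-1,p},
\end{equation}
and, if $F=0$ and $g=0$,
\begin{equation}\label{est2}
\|\nabla u\|_{L^p(\Omega)}\le C\|\vf\|_{L^p(\Omega)},
\end{equation}
where $C$ depends only on $\Omega,p,\mu,K$ and $M$. Conversely, if \eqref{est2} holds with the same $C$ for all constant coefficients $\alpha>0$, then $(D_p)$ and $(N_p)$ hold.
\end{theorem}

The factor $1/\int_\Gamma\alpha$ is needed, as one sees by taking $\alpha$ constant and $g=\varphi=1$ in \eqref{weak}. Properties $(D_p)$ and $(N_p)$ are known in each of the following cases, by the works cited.

\begin{corollary}
Let $p\neq2$ and $\alpha\in\mathcal B_{q(p)}(M)$. Estimates \eqref{est1} and \eqref{est2} hold if:
\begin{enumerate}
\item[(a)] $\Omega$ is $\mathcal C^1$, $A\in VMO$ and $1<p<\infty$ \cite{AQ};
\item[(b)] $\Omega$ is Lipschitz, $A\in VMO$ is symmetric, and $\bar p<3+\varepsilon$ (or $\bar p<4+\varepsilon$ when $n=2$), for some $\varepsilon>0$ \cite{S05,Geng};
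\item[(c)] $\Omega$ is convex, $A=I$ and $1<p<\infty$ \cite{Fromm,GS};
\item[(d)] $\Omega$ is $\mathcal C^{1,\eta}$, $A=A_0(x/\varepsilon)$ with $A_0$ periodic and H\"older continuous, and $1<p<\infty$; here $C$ is also independent of $\varepsilon$ \cite{S18}.
\end{enumerate}
\end{corollary}

The exponent $q(p)$ cannot be lowered, whatever the domain and the matrix.

\begin{theorem}\label{sharp}
Let $\Omega$ and $A$ be arbitrary, $p\ne2$ and $1\le q<q(p)$. There are $M$ and Lipschitz functions $\alpha^{(k)}\ge1$ in $\mathcal B_q(M)$ for which \eqref{est1} does not hold with a constant independent of $k$. If $p>2$, the solutions with $\vf=0$, $F=0$, $g=1$ satisfy $\|\nabla u_k\|_{L^p(\Omega)}\to\infty$.
\end{theorem}

For $p>n$, and so for every $p>2$ in the plane, we go beyond the scale $\mathcal B_q$.

\begin{theorem}\label{char}
Let $p>n$ and let $\alpha$ satisfy \eqref{doub}. Estimate \eqref{est2} holds for all the coefficients $t\alpha$, $t>0$, with a constant independent of $t$, if and only if $(D_p)$ and $(N_p)$ hold and, for some $M'$,
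\begin{equation}\label{wolff}
\int_0^r\!\!\int_{\Gamma(x,r)}\alpha_\tau(y)^p\,d\sigma(y)\,d\tau\le M'r^n\alpha_r(x)^p\qquad(x\in\Gamma,\ 0<r\le\operatorname{diam}\Omega).
\end{equation}
\end{theorem}

For $2<p\le n$ we claim optimality only within the scale $\mathcal B_q$.

To prove Theorem \ref{main} we treat $p>2$ first and then use duality. On a ball of radius $r$, a Robin solution is close to a Dirichlet solution if $r\alpha_r(x)$ is large, and to a Neumann solution if it is small. This dichotomy is central in the study of Robin harmonic measure \cite{DDEMM}. The difficulty is that, for $p\le n$, the two regimes may alternate arbitrarily often as $r$ decreases. We therefore first estimate a zeroth order quantity, using only $(D_p)$. That quantity controls the error of the Neumann approximation at all scales, and $(N_p)$ then gives the gradient estimate. The use of approximation follows Caffarelli and Peral \cite{CP} and Shen \cite{S05}. Reverse H\"older classes and the Fefferman--Phong inequality \cite{Fef} play a similar role for the operator $-\Delta+V$ in the works of Shen \cite{S95} and Auscher and Ben Ali \cite{AB}, which suggested our hypothesis.

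\section{Related results and Proof of Theorem \ref{main}}

We begin with the $L^2$ theory. Let $V_\alpha=\{u\in H^1(\Omega):\int_\Gamma\alpha u^2<\infty\}$. We abbreviate the norm of $L^p(\Omega)$ by $\|\cdot\|_p$.

\begin{proposition}[{\bf Existence and limits in \boldmath$H^1(\Omega)$}]\label{exist}
For $\ell\in(H^1(\Omega))^*$ there is a unique $u\in V_\alpha$ satisfying \eqref{weak} for all $\varphi\in V_\alpha$. If $F=0$ and $g=0$, then
\begin{equation}\label{energy}
a_\alpha(u,u)\le\mu^{-1}\|\vf\|_2^2 .
\end{equation}
In that case the solutions $u_t$ with coefficient $t\alpha$ satisfy $\nabla u_t\to\nabla u_N$ in $L^2$ as $t\to0$. If $\alpha>0$ a.e., then $\nabla u_t\to\nabla u_D$ in $L^2$ as $t\to\infty$.
\end{proposition}

\begin{proof}
By Friedrichs' inequality, $a_\alpha(u,u)^{1/2}$ is a complete norm on $V_\alpha$ which dominates the $H^1$ norm. The Lax--Milgram lemma gives $u$, and the choice $\varphi=u$ gives \eqref{energy}.

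As $t\to0$, \eqref{energy} implies $t\int_\Gamma\alpha u_t\varphi\to0$ for Lipschitz $\varphi$, so $\nabla u_t\rightharpoonup\nabla u_N$. As $t\to\infty$, $u_t$ is bounded in $H^1$ and each weak limit $u$ has $\int_\Gamma\alpha u^2=0$. Hence $u\in H^1_0$ and $u=u_D$. In both cases the limit $u$ satisfies
\[
\limsup\int A\nabla u_t\cdot\nabla u_t\le\int\vf\cdot\nabla u=\int A\nabla u\cdot\nabla u,
\]
so the convergence is strong.
\end{proof}

Let $\Omega(x,r)=\Omega\cap B(x,r)$ and $\delta(z)=\operatorname{dist}(z,\Gamma)$. We write $X\lesssim Y$ for $X\le CY$, and set
\[
\av{h}_{x,r}=r^{1-n}\!\int_{\Gamma(x,r)}h\,d\sigma,\qquad
\|h\|_{x,r}=\Big(r^{-n}\!\int_{\Omega(x,r)}|h|^2\Big)^{1/2},
\]
\[
E_u(x,r)=\|\nabla u\|_{x,r},\qquad U_u(x,r)=r^{-1}\|u\|_{x,r}.
\]
Unless stated otherwise, $x\in\Gamma$ and $r\le r_0$. The radius $r_0=r_0(\Omega)$ is so small that the fixed multiples of $B(x,r_0)$ used below lie in a Lipschitz chart. There is $\Lambda=\Lambda(\Omega)\ge1$ such that, for $c$ the mean of $u$ on $\Omega(x,r)$,
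\begin{equation}\label{poinc}
\|u-c\|_{x,r}\lesssim rE_u(x,\Lambda r).
\end{equation}
Fubini's theorem gives, for $h\ge0$ and $0<\theta\le1$,
\begin{equation}\label{fub}
\av{h}_{x,r}\lesssim\big\langle\av{h}_{\cdot,\theta r}\big\rangle_{x,2r}.
\end{equation}
For $p>2$ and $t_j=2^{-j}t_0$ with $t_0\le8r_0$, we also have
\begin{equation}\label{max}
\sum_{j\ge0}t_j\int_\Gamma\|h\|_{y,t_j}^p\,d\sigma(y)\lesssim\|h\|_p^p .
\end{equation}
Indeed, let $\mathcal M$ be the Hardy--Littlewood maximal operator. Then $\|h\|^2_{y,t}\lesssim\mathcal M(|h|^21_\Omega)$ on $\Omega(y,t)\cap\{\delta\ge ct\}$, a set of measure $\gtrsim t^n$. So the $j$th term is at most $C\int_{\{ct_j\le\delta\le t_j\}}\mathcal M(|h|^21_\Omega)^{p/2}$, and these layers have bounded overlap.

We call $u\in V_\alpha$ a \emph{Robin solution} in $\Omega(x,r)$ if $a_\alpha(u,\varphi)=0$ for all $\varphi\in V_\alpha$ supported in a compact subset of $B(x,r)$. \emph{Neumann solutions} correspond to $\alpha=0$. A \emph{Dirichlet solution} is a function $v\in H^1(\Omega)$ with $\dv(A\nabla v)=0$ in $\Omega(x,r)$ and $v=0$ on $\Gamma(x,r)$. In all three cases, and also in interior balls, we have for $0<\varrho<1$
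\begin{equation}\label{cacc}
E_u(x,\varrho r)^2+r^{-n}\int_{\Gamma(x,\varrho r)}\alpha u^2\le C_\varrho U_u(x,r)^2,\qquad
\sup_{\Omega(x,\varrho r)}|u|\le C_\varrho\|u\|_{x,r},
\end{equation}
the boundary integral being present only for Robin solutions. These are the Caccioppoli and De Giorgi inequalities. Their constants do not depend on $\alpha$, because the boundary term has the good sign for the test functions $\zeta^2u$ and $\pm\zeta^2(\pm u-k)_+$, $k\ge0$.

From now until the proof of Theorem \ref{main}, $p>2$. Besides \eqref{doub}, the only property of $\alpha$ that we use is the following: there are $b\in(p-1,p]$, $\gamma>0$ and $M_1$ such that
\begin{equation}\label{H}
\av{\alpha_{\theta r}^b}_{x,r}\le M_1\theta^{p-1-b+\gamma}\alpha_r(x)^b\qquad(0<\theta\le1).
\end{equation}
By \eqref{doub} and a covering argument, it is enough to check \eqref{H}, or \eqref{wolff}, for small $r$.

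\begin{lemma}\label{gehring}
If $\alpha\in\mathcal B_{q(p)}(M)$, then \eqref{H} holds with $b,\gamma,M_1$ depending only on $\Omega,p,M$.
\end{lemma}

\begin{proof}
Gehring's lemma \cite[Chapter V]{Gia} in local charts, together with \eqref{doub}, gives \eqref{rh} for some exponent $q_1\in(q(p),p)$. By Jensen's inequality and Fubini's theorem,
\[
\av{\alpha_{\theta r}^{q_1}}_{x,r}\lesssim\av{\alpha^{q_1}}_{x,2r}\lesssim\alpha_r(x)^{q_1}.
\]
{\bf (i) $p\le n$.} Here $q(p)=p-1$. Take $b=q_1$ and $\gamma=q_1+1-p$.

\noindent{\bf (ii) $p>n$.} H\"older's inequality gives $\alpha_{\theta r}\lesssim\theta^{-(n-1)/q_1}\alpha_r(x)$ on $\Gamma(x,r)$. Hence $\av{\alpha^p_{\theta r}}_{x,r}\lesssim\theta^{-(n-1)(p-q_1)/q_1}\alpha_r(x)^p$. Take $b=p$ and $\gamma=n-(n-1)p/q_1>0$.
\end{proof}

In Lemmas \ref{trace}--\ref{decay} we assume \eqref{doub}, \eqref{H}, $(D_p)$ and $(N_p)$. Constants depend only on $\Omega,p,\mu,K,M,M_1,b,\gamma$. We put
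\[
\kappa(x,r)=r\alpha_r(x),\qquad m(x,r)=\min\{1,\kappa(x,r)\},\qquad H_u(x,r)=m(x,r)^{b/p}\,U_u(x,r),
\]
and $\lambda=2-p/b$. Since $p/2<p-1<b\le p$, we have
\[
0<\lambda\le1,\qquad\lambda b'=\frac{2b-p}{b-1}\le2,\qquad\frac{2b}p>1.
\]

\begin{lemma}[{\bf Trace and Fefferman--Phong inequalities}]\label{trace}
Let $r\le8r_0$.\\
(i) If $w\in H^1(\Omega)$ and $|w|\le S$, then
\begin{equation}\label{tr}
\av{\alpha|w|}_{x,r}\lesssim\alpha_r(x)\Big(\|w\|_{x,2r}+S^{1-\lambda}\big(rE_w(x,4\Lambda r)\big)^\lambda\Big).
\end{equation}
(ii) If $u\in V_\alpha$, then
\begin{equation}\label{fp}
H_u(x,r)^2\le m(x,r)U_u(x,r)^2\lesssim E_u(x,4\Lambda r)^2+r^{-n}\int_{\Gamma(x,r)}\alpha u^2 .
\end{equation}
\end{lemma}

\begin{proof}
{\bf (i)} Let $G=rE_w(x,4\Lambda r)$, $r_j=2^{-j}r$, and let $w_j(y)$ be the mean of $w$ on $\Omega(y,r_j)$. Then $w_j$ converges $\sigma$-a.e.\ to the trace of $w$, and $|w_0|\lesssim\|w\|_{x,2r}$ on $\Gamma(x,r)$. Put $G_j(z)=r_jE_w(z,2\Lambda r_j)$. By \eqref{poinc},
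\[
|w_{j+1}(y)-w_j(y)|\lesssim\min\{S,G_j(z)\}\le S^{1-\lambda}G_j(z)^\lambda\qquad\text{for all }z\in\Gamma(y,r_j).
\]
We average in $z$ and use Fubini's theorem. H\"older's inequality and $\lambda b'\le2$ then give
\[
\av{\alpha|w_{j+1}-w_j|}_{x,r}\lesssim S^{1-\lambda}\av{\alpha_{r_j}G_j^\lambda}_{x,2r}
\lesssim S^{1-\lambda}\av{\alpha_{r_j}^b}_{x,2r}^{1/b}\av{G_j^2}_{x,2r}^{\lambda/2}.
\]
By Fubini's theorem again, $\av{G_j^2}_{x,2r}\lesssim2^{-j}G^2$. By \eqref{H} and \eqref{doub}, the right side above is therefore at most $C2^{-j\nu}\alpha_r(x)S^{1-\lambda}G^\lambda$, where
\[
\nu=\frac\lambda2+\frac{p-1-b+\gamma}b=\frac{p/2-1+\gamma}b>0 .
\]
Summation in $j$ gives \eqref{tr}.

{\bf (ii)} Let $c$ be the mean of $u$ on $\Omega(x,2r)$, $G=rE_u(x,4\Lambda r)$ and $w=\min\{|u-c|,|c|\}$. Then $|c|\le|u|+w$, $|\nabla w|\le|\nabla u|$ and $\|w\|_{x,2r}\lesssim G$. Integrating against $\alpha$ and using (i) with $S=|c|$, we get
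\[
|c|\le\big(\av{\alpha u^2}_{x,r}/\alpha_r(x)\big)^{1/2}+CG+C|c|^{1-\lambda}G^\lambda .
\]
By Young's inequality, $c^2\lesssim\av{\alpha u^2}_{x,r}/\alpha_r(x)+G^2$. Since $\|u\|^2_{x,r}\lesssim c^2+G^2$, multiplication by $m(x,r)r^{-2}$ gives the second inequality in \eqref{fp}. The first follows from $2b/p>1$.
\end{proof}

Next we localize $(D_p)$ and $(N_p)$, by a standard argument (compare \cite{S05}).

\begin{lemma}\label{local}
(i) If $B(z,2t)\subset\Omega$ and $\dv(A\nabla u)=\dv\vf$ in this ball, then
\begin{equation}\label{int}
t^{-n}\int_{B(z,t)}|\nabla u|^p\lesssim E_u(z,2t)^p+t^{-n}\int_{B(z,2t)}|\vf|^p .
\end{equation}
(ii) There is $\gamma_0>0$ such that, if $v$ is a Dirichlet or Neumann solution in $\Omega(x,2r)$, $r\le2r_0$, and $\theta\le1/4$, then
\begin{equation}\label{dn}
\theta\av{E_v(\cdot,\theta r)^p}_{x,r}\lesssim\theta^{\gamma_0}E_v(x,2r)^p .
\end{equation}
For Dirichlet solutions, \eqref{dn} also holds with $U_v$ in place of $E_v$ on both sides.
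\end{lemma}

\begin{proof}
Let $v$ be a Dirichlet or Neumann solution in $\Omega(z,2t)$, $z\in\Gamma$, or a solution of $\dv(A\nabla v)=0$ in $B(z,2t)\subset\Omega$. Let $c=0$ in the first case, and let $c$ be any constant otherwise. For a cut-off function $\zeta$ supported in $B(z,3t/2)$, the function $\psi=\zeta(v-c)$ satisfies
\[
\int A\nabla\psi\cdot\nabla\varphi=\int(v-c)A\nabla\zeta\cdot\nabla\varphi-\int(A\nabla v\cdot\nabla\zeta)\varphi .
\]
Here $\varphi\in H^1(\Omega)$ in the Neumann case, where moreover $\int A\nabla v\cdot\nabla\zeta=0$, and $\varphi\in H^1_0(\Omega)$ otherwise.

Let $2<e\le p$ and $1/e_*=1/e+1/n$. By the Sobolev--Poincar\'e inequality, the last integral is at most $C\|A\nabla v\cdot\nabla\zeta\|_{e_*}\|\nabla\varphi\|_{e'}$. It can thus be written as $\int\bm h\cdot\nabla\varphi$ with $\|\bm h\|_e\lesssim\|A\nabla v\cdot\nabla\zeta\|_{e_*}$. Since $(D_e)$ and $(N_e)$ hold by interpolation,
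\[
\|\nabla\psi\|_e\lesssim\|(v-c)\nabla\zeta\|_e+\big\||\nabla v||\nabla\zeta|\big\|_{e_*}.
\]
We start with $e_*\le2$ and iterate finitely many times with nested cut-off functions. Together with \eqref{cacc}, this gives
\begin{equation}\label{wrh}
t^{-n}\int_{\Omega(z,t)}|\nabla v|^p\lesssim\big(t^{-1}\|v-c\|_{z,2t}\big)^p .
\end{equation}

{\bf (i)} Subtract from $u$ the solution in $H^1_0(\Omega)$ with datum $\vf1_{B(z,2t)}$, which is controlled by $(D_p)$ and $(D_2)$. Then apply \eqref{wrh} and Poincar\'e's inequality to the difference.

{\bf (ii)} By \eqref{wrh} and Poincar\'e's inequality, the $L^p$ mean of $|\nabla v|1_\Omega$ on a ball $B$ is bounded by a constant times its $L^2$ mean on $8\Lambda B$, whenever $8\Lambda B\subset B(x,2r)$. Gehring's lemma and a covering argument give $p_1>p$ such that
\[
\Big(r^{-n}\int_{\Omega(x,5r/4)}|\nabla v|^{p_1}\Big)^{1/p_1}\lesssim E_v(x,3r/2).
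\]
By the inequalities of Jensen and H\"older and by Fubini's theorem,
\[
\theta\av{E_v(\cdot,\theta r)^p}_{x,r}\lesssim r^{-n}\int_{\Omega(x,5r/4)\cap\{\delta<\theta r\}}|\nabla v|^p\lesssim\theta^{1-p/p_1}E_v(x,3r/2)^p .
\]
In the Dirichlet case, $U_v(y,\theta r)\lesssim E_v(y,\theta r)$ by Poincar\'e's inequality, and $E_v(x,3r/2)\lesssim U_v(x,2r)$ by \eqref{cacc}.
\end{proof}

We can now compare Robin solutions with solutions of the two limit problems.

\begin{lemma}[{\bf Approximation}]\label{approx}
Let $u$ be a Robin solution in $\Omega(x,8r)$.\\
(i) For each $\varepsilon>0$ there is $\kappa_0\ge1$, independent of $u,x,r$, with the following property. If $\kappa(x,r)\ge\kappa_0$, then some Dirichlet solution $v$ in $\Omega(x,4r)$ satisfies $U_{u-v}(x,4r)\le\varepsilon U_u(x,8r)$.\\
(ii) For any value of $\kappa(x,r)$, some Neumann solution $v$ in $\Omega(x,2r)$ satisfies $E_{u-v}(x,2r)\lesssim H_u(x,8r)$.
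\end{lemma}

\begin{proof}
{\bf (i)} The inequalities used here are invariant under dilation, so we may take $r=1$ and $U_u(x,8)=1$. By \eqref{cacc}, $\int_{\Omega(x,7)}|\nabla u|^2+\int_{\Gamma(x,7)}\alpha u^2\lesssim1$.

Let $0<\tau<1/(4\Lambda)$. If $\kappa_0$ is large in terms of $\tau$, then \eqref{doub} gives $\kappa(y,\tau)\ge1$ for all $y\in\Gamma(x,6)$. Integrating \eqref{fp} at scale $\tau$ over these $y$, we obtain
\[
\int_{\Omega(x,5)\cap\{\delta<\tau/2\}}u^2\lesssim\tau^2 .
\]
Let $\zeta\in C_c^\infty(B(x,5))$ be a cut-off function equal to $1$ on $B(x,4)$, and let $\psi=\zeta\,(1-2\delta/\tau)_+\,u$. Then $\|\psi\|_2\lesssim\tau$, $\|\nabla\psi\|_2\lesssim1$, and the support of $\psi$ has measure $\lesssim\tau$.

By Meyers' theorem \cite{Mey,Gia}, $(D_e)$ holds for some $e\in(2n/(n+2),2)$, with $e$ and the constant depending only on $\Omega$ and $\mu$. Let $w\in H^1_0(\Omega)$ solve $\dv(A\nabla w)=\dv(A\nabla\psi)$. The Sobolev--Poincar\'e inequality for $w$, extended by zero, gives
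\[
\|w\|_{x,4}\lesssim\|\nabla w\|_e\lesssim\|\nabla\psi\|_e\lesssim\tau^{1/e-1/2}.
\]
The function $v=u-\psi+w$ is a Dirichlet solution in $\Omega(x,4)$, and $U_{u-v}(x,4)\lesssim\tau+\tau^{1/e-1/2}$. It remains to choose $\tau$ small.

{\bf (ii)} Write $\kappa=\kappa(x,r)$. If $\kappa\ge1$, then $m(x,8r)\gtrsim1$, and $v=0$ works by \eqref{cacc}.

Let $\kappa<1$ and $V_0=\{\varphi\in H^1(\Omega):\varphi=0\text{ a.e.\ outside }B(x,2r)\}$. On this space $\|\varphi\|_2\lesssim r\|\nabla\varphi\|_2$. So there is $w\in V_0$ with
\[
\int A\nabla w\cdot\nabla\varphi=\int A\nabla u\cdot\nabla\varphi\qquad\text{for all }\varphi\in V_0,
\]
and $v=u-w$ is a Neumann solution in $\Omega(x,2r)$. Put $S=\sup_{\Omega(x,3r)}|u|\lesssim rU_u(x,8r)$. Testing the equation of $v$ with $(\pm v-S)_+1_{\Omega(x,3r)}\in V_0$ shows that $|v|\le S$ on $\Omega(x,3r)$. Hence $|w|\le2S$, and $w\in V_\alpha$.

Let $G^2=r^{2-n}\|\nabla w\|_2^2$, so that $\|w\|_{x,6r}\lesssim\min\{S,G\}\le S^{1-\lambda}G^\lambda$. Testing the equation of $u$ with $w$ and using \eqref{tr}, we find
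\[
\mu G^2\le r^{2-n}\int A\nabla u\cdot\nabla w=-r^{2-n}\int_\Gamma\alpha uw\lesssim\kappa S^{2-\lambda}G^\lambda .
\]
As $2-\lambda=p/b$, this gives $G\lesssim\kappa^{b/p}S\lesssim rH_u(x,8r)$.
\end{proof}

The next lemma is the key step. Its proof uses only the Dirichlet approximation.

\begin{lemma}[{\bf Decay of \boldmath$H_u$}]\label{decay}
There is $\gamma_1>0$ such that every Robin solution $u$ in $\Omega(x,8r)$ satisfies
\begin{equation}\label{dec}
\theta\av{H_u(\cdot,\theta r)^p}_{x,r}\lesssim\theta^{\gamma_1}H_u(x,8r)^p\qquad(0<\theta\le1).
\end{equation}
\end{lemma}

\begin{proof}
Let $I(\theta)$ be the least constant such that the left side is at most $I(\theta)H_u(x,8r)^p$ for all $x$, $r$ and $u$. Inclusion of balls gives $I(\theta)\lesssim\theta^{-C}$. We shall choose $\vartheta\le1/16$, then $\varepsilon\le1$, and then take $\kappa_0$ from Lemma \ref{approx}. Let $\theta<\vartheta$.

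\medskip\noindent{\bf Case (i): $\kappa(x,r)\ge\kappa_0$.} Apply the definition of $I$ in the balls $\Omega(z,8\vartheta r)$, $z\in\Gamma(x,2r)$. By \eqref{fub} and $H_u\le U_u$,
\[
\theta\av{H_u(\cdot,\theta r)^p}_{x,r}\lesssim I(\theta/\vartheta)\,\vartheta\av{U_u(\cdot,8\vartheta r)^p}_{x,2r}.
\]
Write $u=v+(u-v)$ with $v$ as in Lemma \ref{approx}(i), and apply Lemma \ref{local}(ii) to $v$ at radius $2r$. This gives
\[
\vartheta\av{U_u(\cdot,8\vartheta r)^p}_{x,2r}\lesssim(\vartheta^{\gamma_0}+C_\vartheta\varepsilon^p)U_u(x,8r)^p .
\]
Also $U_u(x,8r)\lesssim H_u(x,8r)$, because $\kappa(x,r)\ge1$. The implicit constants do not depend on $\vartheta$, $\varepsilon$ or $\kappa_0$. We can therefore fix $\vartheta$, and then $\varepsilon$, so that
\[
\theta\av{H_u(\cdot,\theta r)^p}_{x,r}\le\vartheta^{\gamma_0/2}I(\theta/\vartheta)H_u(x,8r)^p .
\]

\noindent{\bf Case (ii): $\kappa(x,r)<\kappa_0$.} By \eqref{cacc}, $U_u(\cdot,\theta r)\lesssim\theta^{-1}U_u(x,8r)$ on $\Gamma(x,r)$. Moreover $m(\cdot,\theta r)\le\theta r\alpha_{\theta r}$. So \eqref{H} yields
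\[
\theta\av{H_u(\cdot,\theta r)^p}_{x,r}\lesssim\theta^{1-p}\av{(\theta r\alpha_{\theta r})^b}_{x,r}U_u(x,8r)^p
\lesssim\theta^\gamma\kappa(x,r)^bU_u(x,8r)^p\lesssim\kappa_0^b\,\theta^\gamma H_u(x,8r)^p .
\]

The two cases show that $I(\theta)\le\max\{\vartheta^{\gamma_0/2}I(\theta/\vartheta),\,C\theta^\gamma\}$ for $\theta<\vartheta$. Since $I$ is bounded on $[\vartheta,1]$, induction on the intervals $[\vartheta^{k+1},\vartheta^k]$ gives \eqref{dec} with $\gamma_1=\min\{\gamma,\gamma_0/2\}$.
\end{proof}

\begin{theorem}[{\bf \boldmath$W^{1,p}$ estimate, $p>2$}]\label{big}
Let $p>2$, and assume $(D_p)$, $(N_p)$, \eqref{doub} and \eqref{H}. Then \eqref{est1} and \eqref{est2} hold, with $C$ depending only on $\Omega,p,\mu,K,M,M_1,b,\gamma$.
\end{theorem}

\begin{proof}
Fix $\chi\in C_c^\infty(\{z\in\Omega:\delta(z)>8r_0\})$ with $\int\chi=1$. By Poincar\'e's inequality and the Hahn--Banach theorem, every $\ell\in(W^{1,p'}(\Omega))^*$ has the form
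\[
\ell(\varphi)=\int\vf\cdot\nabla\varphi+c\int\chi\varphi,\qquad c=\ell(1),\qquad\|\vf\|_p+|c|\lesssim\|\ell\|_{-1,p}.
\]
We claim that for data of this form
\begin{equation}\label{claim}
\|\nabla u\|_p\lesssim\|\vf\|_p+|c|+a_\alpha(u,u)^{1/2}.
\end{equation}

{\bf (i) Estimate at one scale.} Write $u=u_1+u_2$, where $u_1$ is the solution with datum $\vf1_{\Omega(x,8r)}$. Then $u_2$ is a Robin solution in $\Omega(x,8r)$. By \eqref{energy} and \eqref{fp},
\[
E_{u_1}(y,t)+H_{u_1}(y,t)\lesssim(r/t)^{n/2}\|\vf\|_{x,8r}\qquad(y\in\Gamma,\ t\le8r).
\]
Both $E$ and $H$ are seminorms in $u$. Apply Lemma \ref{decay} to $u_2$. Apply also Lemma \ref{approx}(ii) to $u_2$, and \eqref{dn} to the resulting Neumann solution. For $\theta\le1/4$ we obtain
\begin{align*}
\theta\av{H_u(\cdot,\theta r)^p}_{x,r}&\le C\theta^{\gamma_1}H_u(x,8r)^p+C_\theta\|\vf\|_{x,8r}^p,\\
\theta\av{E_u(\cdot,\theta r)^p}_{x,r}&\le C\theta^{\gamma_0}E_u(x,8r)^p+C_\theta\big(H_u(x,8r)^p+\|\vf\|_{x,8r}^p\big).
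\end{align*}

{\bf (ii) Summation over scales.} Let $t_j=2^{3-j}r_0$ and
\[
X_j=t_j\int_\Gamma E_u(y,t_j)^pd\sigma,\qquad Y_j=t_j\int_\Gamma H_u(y,t_j)^pd\sigma,\qquad Z_j=t_j\int_\Gamma\|\vf\|_{y,t_j}^pd\sigma .
\]
In (i), take $8r=t_j$ and $\theta=2^{3-k}$, and integrate over $x\in\Gamma$. For a fixed large $k$ this gives
\begin{equation}\label{rec}
Y_{j+k}\le\tfrac12Y_j+CZ_j,\qquad X_{j+k}\le\tfrac12X_j+C(Y_j+Z_j)\qquad(j\ge0).
\end{equation}
All these numbers are finite. For $j<k$, \eqref{fp} gives $X_j+Y_j\lesssim a_\alpha(u,u)^{p/2}$. By \eqref{max}, $\sum Z_j\lesssim\|\vf\|_p^p$. Taking finite sums in \eqref{rec} and absorbing, first for $Y$ and then for $X$, we get
\[
\sum_jX_j\lesssim\|\vf\|_p^p+a_\alpha(u,u)^{p/2}.
\]

{\bf (iii) Estimate of the gradient.} Write $\chi=\dv\vf_0$ with $\vf_0$ smooth on $\R^n$, so that $\dv(A\nabla u)=\dv(\vf-c\vf_0)$ in $\Omega$. Integrating \eqref{int}, with $t=\delta(z)/4$, over $z\in\Omega$ gives
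\[
\|\nabla u\|_p^p\lesssim\int_\Omega E_u(z,\delta(z)/2)^p\,dz+\|\vf\|_p^p+|c|^p .
\]
If $t_j/8<\delta(z)\le t_j/4$, then $E_u(z,\delta(z)/2)\lesssim E_u(y,t_j)$ for all $y\in\Gamma\cap B(z,t_j/2)$, a set of measure $\gtrsim t_j^{n-1}$. This layer therefore contributes at most $CX_j$ to the integral. The region $\delta>t_0/4$ contributes at most $C\|\nabla u\|_2^p$. This proves \eqref{claim}, and \eqref{est2} follows from \eqref{energy}.

{\bf (iv) The full estimate.} Put $N_\alpha=1+(\int_\Gamma\alpha)^{-1}$. By \eqref{doub}, $m(x,r_0)\gtrsim1/N_\alpha$. So \eqref{fp} and Poincar\'e's inequality give $\|u\|^2_{H^1}\lesssim N_\alpha a_\alpha(u,u)$. Since $a_\alpha(u,u)=\ell(u)\lesssim\|\ell\|_{-1,p}\|u\|_{H^1}$, we get
\[
\|u\|_{H^1}+a_\alpha(u,u)^{1/2}\lesssim N_\alpha\|\ell\|_{-1,p}.
\]
Now \eqref{est1} follows from \eqref{claim} and $\|u\|_p\lesssim\|\nabla u\|_p+\|u\|_2$.
\end{proof}

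\begin{proof}[\bf Proof of Theorem \ref{main}]
{\bf (i) $p>2$.} Combine Lemma \ref{gehring} and Theorem \ref{big}.

{\bf (ii) $p<2$.} By duality, $A^T$ satisfies $(D_{p'})$ and $(N_{p'})$, and $q(p')=q(p)$. Let $\ell\in(H^1(\Omega))^*$ and $\ell'\in(W^{1,p}(\Omega))^*$, and let $v$ be the solution for $A^T$ with datum $\ell'$. Then
\begin{equation}\label{dual}
\ell'(u)=a_\alpha(u,v)=\ell(v).
\end{equation}
By (i), $|\ell'(u)|\lesssim N_\alpha\|\ell\|_{-1,p}\|\ell'\|_{-1,p'}$, which is \eqref{est1}. Taking both data in divergence form gives \eqref{est2}. Since $(H^1(\Omega))^*$ is dense in $(W^{1,p'}(\Omega))^*$, the estimates extend to all data.

{\bf (iii) The converse.} Take $\alpha=t$ in \eqref{est2}, let $t\to\infty$ and $t\to0$, and use Proposition \ref{exist} and Fatou's lemma.
\end{proof}

\begin{remark}\label{unique}\rm
Suppose in addition that $\alpha\in L^{s}(\Gamma)$ for some $s>\max\{n-1,(n-1)\bar p/n\}$, as in \cite{ACGG}. Then $a_\alpha$ is bounded on $W^{1,p}\times W^{1,p'}$. By density, our solution satisfies \eqref{weak} for all $\varphi\in W^{1,p'}(\Omega)$. By \eqref{dual}, it is the only function in $W^{1,p}(\Omega)$ that does so. The norm of $\alpha$ in $L^s(\Gamma)$ does not enter the estimates.
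\end{remark}

\begin{proposition}[{\bf Dirichlet and Neumann limits}]
Under the assumptions of Theorem \ref{main}, let $\vf\in L^p(\Omega)$, $F=0$, $g=0$, and let $u_t$ be the solution with coefficient $t\alpha$. Then $\nabla u_t$ converges in $L^p(\Omega)$ to $\nabla u_D$ as $t\to\infty$, and to $\nabla u_N$ as $t\to0$.
\end{proposition}

\begin{proof}
By \eqref{est2}, $(D_p)$ and $(N_p)$, we may assume $\vf\in C_c^\infty(\Omega)$. By \eqref{rh} and H\"older's inequality, the set $\{\alpha=0\}$ has no density point. So Proposition \ref{exist} gives convergence in $L^2$, which settles $p<2$.

Let $p>2$. Applying \eqref{int} to the differences gives convergence in $L^p_{\rm loc}(\Omega)$. Moreover $Z_j=0$ for large $j$, so \eqref{rec} shows that $X_j$ decays geometrically, uniformly in $t$. As in step (iii) of the proof of Theorem \ref{big}, $\int_{\{\delta<\tau\}}|\nabla u_t|^p\to0$ as $\tau\to0$, uniformly in $t$.
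\end{proof}

\section{Optimality of the assumption on $\alpha$}

We call \emph{bump at $(y,\tau)$} a function $\varphi\in C_c^\infty(B(y,2\tau))$ with $0\le\varphi\le1$, $\varphi=1$ on $B(y,\tau)$ and $|\nabla\varphi|\le2/\tau$. The first construction below uses many small absorbing spots, in the spirit of Cioranescu and Murat \cite{CM}.

\begin{proof}[\bf Proof of Theorem \ref{sharp}]
By \eqref{dual} it suffices to treat $p>2$. Throughout, $u$ is the solution with $\ell(\varphi)=\int_\Gamma\varphi$. Testing with the negative part of $u$ shows that $u\ge0$.

\medskip\noindent{\bf (i) $2<p\le n$.} Here $q<p-1$. Decreasing $p$ slightly, we may assume $p<n$. Choose $a$ with
\[
q<\frac{n-1}a<p-1,
\]
so that $a>1$. For small $h$, let $\varepsilon=h^{a/(a-1)}<h$. Let $\mathcal Z$ be a maximal $h$-separated subset of $\Gamma$; it has $N\approx h^{1-n}$ points. Put $d(x)=\operatorname{dist}(x,\mathcal Z)\le h$ and
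\[
\alpha(x)=\Big(\frac{2h}{d(x)+\varepsilon}\Big)^a\ge1 .
\]
Given $x$ and $r$, let $\rho=d(x)+\varepsilon+\min\{r,h\}$. Then
\begin{equation}\label{a1}
\inf_{\Gamma(x,r)}\alpha\gtrsim(h/\rho)^a,\qquad\av{\alpha^q}_{x,r}^{1/q}\lesssim(h/\rho)^a .
\end{equation}
The first bound holds because $d+\varepsilon\le\rho$ on $\Gamma(x,r)$. The second is immediate if $2r\le d(x)+\varepsilon$. If $d(x)+\varepsilon<2r\le2h$, only boundedly many points of $\mathcal Z$ are involved, and the bound follows from $\av{|\cdot-z|^{-aq}}_{x,r}\lesssim r^{-aq}$, valid since $aq<n-1$. For $r>h$ it follows by covering. By \eqref{a1}, $\alpha\in\mathcal B_q(M)$ and $\int_\Gamma\alpha\lesssim1$, uniformly in $h$.

Taking $\varphi=1$ and $\varphi=u$ in \eqref{weak}, we find
\[
\sigma(\Gamma)^2=\Big(\int_\Gamma\alpha u\Big)^2\le\int_\Gamma\alpha\int_\Gamma\alpha u^2\le\int_\Gamma\alpha\int_\Gamma u .
\]
Hence $\int_\Gamma u\gtrsim1$. On the other hand, for $z\in\mathcal Z$ we have $\alpha\ge(h/\varepsilon)^a=1/\varepsilon$ on $\Gamma(z,\varepsilon)$. Testing with a bump at $(z,\varepsilon)$ gives
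\[
\av{u}_{z,\varepsilon}\lesssim\varepsilon+\varepsilon^{1-n/p}\|\nabla u\|_{L^p(\Omega(z,2\varepsilon))}.
\]
By the trace and Poincar\'e inequalities, the means of $u$ on $\Gamma(z,\tau)$ and on $\Gamma(z,\tau')$, $\tau/2\le\tau'\le\tau$, differ by at most $C\tau^{1-n/p}\|\nabla u\|_{L^p(\Omega(z,C\tau))}$. Since $p<n$, summation over dyadic $\tau$ between $\varepsilon$ and $h$ gives
\[
\av{u}_{z,h}\lesssim\varepsilon+\varepsilon^{1-n/p}\|\nabla u\|_{L^p(\Omega(z,Ch))}.
\]
The sets $\Gamma(z,h)$ cover $\Gamma$, and the sets $\Omega(z,Ch)$ have bounded overlap. Summing over $z$ and using H\"older's inequality,
\[
1\lesssim\int_\Gamma u\lesssim\varepsilon+(N\varepsilon^{n-p})^{-1/p}\|\nabla u\|_p .
\]
Since $N\varepsilon^{n-p}\approx\varepsilon^{1-p+(n-1)/a}\to\infty$, we conclude that $\|\nabla u\|_p\to\infty$ as $h\to0$.

\medskip\noindent{\bf (ii) $p>n$.} Choose $a$ with $n/p<a<(n-1)/q$, and fix $x_0\in\Gamma$. Put
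\[
\alpha=1+\eta\beta,\qquad\beta(x)=(|x-x_0|+\varepsilon)^{-a},\qquad\eta=\varepsilon^{(a-n/p)/2}.
\]
The argument for \eqref{a1} shows that $\beta$, and hence $\alpha$, lies in $\mathcal B_q(M)$ uniformly in $\varepsilon$. The function $w=1-u$ satisfies $a_\alpha(w,\varphi)=\eta\int_\Gamma\beta\varphi$. So $a_\alpha(w,w)\le\eta\int_\Gamma\beta\to0$, and $u\to1$ in $H^1(\Omega)$.

Suppose that $\|\nabla u\|_p$ stays bounded along a sequence $\varepsilon\to0$. By Morrey's embedding, $u\to1$ uniformly along it. Testing with a bump at $(x_0,\varepsilon)$ then gives $\eta\varepsilon^{n-1-a}\lesssim\varepsilon^{n-1-n/p}$. This says $\eta^{-1}\lesssim1$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{char}]
By \eqref{doub}, condition \eqref{wolff} is equivalent to
\begin{equation}\label{wd}
\sum_{j\ge0}2^{-j}\av{\alpha^p_{2^{-j}r}}_{x,r}\lesssim\alpha_r(x)^p ,
\end{equation}
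and the mean may equally be taken over $\Gamma(x,2r)$.

\medskip\noindent{\bf (i) Sufficiency.} Let $J(\theta)=\sup_{x,r}\theta\av{\alpha_{\theta r}^p}_{x,r}/\alpha_r(x)^p$. By \eqref{wd} and \eqref{doub}, $J$ is bounded on $(0,1]$. By \eqref{fub},
\begin{equation}\label{sub}
\theta\theta'\av{\alpha^p_{\theta\theta'r}}_{x,r}\lesssim J(\theta')\,\theta\av{\alpha^p_{\theta r}}_{x,2r}.
\end{equation}
Given $x$, $r$ and $k\ge1$, \eqref{wd} provides $j\le k$ with $2^{-j}\av{\alpha^p_{2^{-j}r}}_{x,2r}\lesssim\alpha_r(x)^p/k$. Taking $\theta=2^{-j}$ and $\theta'=2^{j-k}$ in \eqref{sub}, we get $J(2^{-k})\lesssim1/k$.

From \eqref{sub} and a covering argument we also get $J(\theta\theta')\le CJ(\theta)J(\theta')$. Choosing $k$ with $CJ(2^{-k})\le1/2$ and iterating, we find $J(\theta)\lesssim\theta^\gamma$ for some $\gamma>0$. This is \eqref{H} with $b=p$. It holds for every $t\alpha$ with the same constants, so Theorem \ref{big} applies.

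\medskip\noindent{\bf (ii) Necessity of $(D_p)$ and $(N_p)$.} Property $(N_p)$ follows from Proposition \ref{exist} as $t\to0$. As $t\to\infty$, $u_t$ is bounded in $W^{1,p}(\Omega)$, and a weak limit $u$ is continuous on $\overline\Omega$ with $\int_\Gamma\alpha u^2=0$. By \eqref{doub}, $\alpha$ has positive integral on every surface ball. Hence $u=0$ on $\Gamma$, so $u=u_D$, and $(D_p)$ follows.

\medskip\noindent{\bf (iii) Necessity of \eqref{wolff}.} For $\tau\le r_0$, the annulus $\Gamma(x,2\tau)\setminus\Gamma(x,\tau)$ contains a surface ball of radius $\tau/4$. By \eqref{doub}, it carries a fixed fraction of $\int_{\Gamma(x,2\tau)}\alpha$. So there is $L\ge2$ such that
\[
\int_{\Gamma(x,Lr)}\alpha\ge16\int_{\Gamma(x,2r)}\alpha\qquad\text{whenever }Lr\le r_0.
\]
Fix such $x$ and $r$. Define $t$ by $tr\alpha_r(x)=\varepsilon$, with $\varepsilon$ small to be chosen. Let $\zeta$ be a bump at $(x,r)$, let $u$ be the solution with coefficient $t\alpha$ and datum $\vf=A\nabla\zeta$, and let $w=\zeta-u$. By hypothesis,
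\[
\|\nabla u\|_p+\|\nabla w\|_p\lesssim r^{n/p-1}.
\]
Since $a_{t\alpha}(w,\varphi)=t\int_\Gamma\alpha\zeta\varphi$, the Cauchy--Schwarz inequality gives
\[
\mu\|\nabla w\|_2^2+t\int_\Gamma\alpha w^2\le t\int_{\Gamma(x,2r)}\alpha\lesssim\varepsilon r^{n-2}.
\]
By the choice of $L$, the first inequality forces $|w|\le1/4$ at some point of $\Gamma(x,Lr)$.

Fix $p_0\in(n,p)$. Interpolation between $L^2$ and $L^p$ gives $\|\nabla w\|_{p_0}\lesssim\varepsilon^cr^{n/p_0-1}$ for some $c>0$. By Morrey's inequality, the oscillation of $w$ on $\Gamma(x,Lr)$ is at most $C\varepsilon^c$. We fix $\varepsilon$, independent of $x$ and $r$, so that this is at most $1/4$. Then $u\ge1/2$ on $\Gamma(x,r)$.

Let $y\in\Gamma(x,r/2)$ and $\tau\le r/8$. Since $\vf=0$ in $B(x,r)$, testing with a bump at $(y,\tau)$ gives $t\alpha_\tau(y)\lesssim E_u(y,2\tau)$. With $\tau_j=2^{-j}r/8$, \eqref{max} now yields
\[
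\sum_{j\ge0}\tau_j\int_{\Gamma(x,r/2)}\alpha_{\tau_j}^p\,d\sigma\lesssim t^{-p}\|\nabla u\|_p^p\lesssim r^n\alpha_r(x)^p .
\]
By \eqref{doub} and a covering argument, \eqref{wd} follows.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ACGG} C. Amrouche, C. Conca, A. Ghosh and T. Ghosh, Uniform $W^{1,p}$ estimate for elliptic operator with Robin boundary condition in $\mathcal C^1$ domain, arXiv:1805.09519; published version in \emph{Calc. Var. Partial Differential Equations} 59 (2020).
\bibitem{AB} P. Auscher and B. Ben Ali, Maximal inequalities and Riesz transform estimates on $L^p$ spaces for Schr\"odinger operators with nonnegative potentials, \emph{Ann. Inst. Fourier} 57 (2007), 1975--2013.
\bibitem{AQ} P. Auscher and M. Qafsaoui, Observations on $W^{1,p}$ estimates for divergence elliptic equations with VMO coefficients, \emph{Boll. Unione Mat. Ital. Sez. B} (8) 5 (2002), 487--509.
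\bibitem{CP} L. Caffarelli and I. Peral, On $W^{1,p}$ estimates for elliptic equations in divergence form, \emph{Comm. Pure Appl. Math.} 51 (1998), 1--21.
\bibitem{CM} D. Cioranescu and F. Murat, A strange term coming from nowhere, in \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997, 45--93.
\bibitem{DDEMM} G. David, S. Decio, M. Engelstein, S. Mayboroda and M. Michetti, Dimension and structure of the Robin harmonic measure on rough domains, preprint, 2024.
\bibitem{DL} H. Dong and Z. Li, The conormal and Robin boundary value problems in nonsmooth domains satisfying a measure condition, \emph{J. Funct. Anal.} 281 (2021); arXiv:2007.12059.
\bibitem{Fef} C. Fefferman, The uncertainty principle, \emph{Bull. Amer. Math. Soc.} 9 (1983), 129--206.
\bibitem{Fromm} S. Fromm, Potential space estimates for Green potentials in convex domains, \emph{Proc. Amer. Math. Soc.} 119 (1993), 225--233.
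\bibitem{FYY} X. Fu, D. Yang and S. Yang, Equivalent characterizations and their applications of solvability of $L^p$ Poisson--Robin(-regularity) problems on rough domains, arXiv:2507.11103.
\bibitem{Geng} J. Geng, $W^{1,p}$ estimates for elliptic problems with Neumann boundary conditions in Lipschitz domains, \emph{Adv. Math.} 229 (2012), 2427--2448.
\bibitem{GS} J. Geng and Z. Shen, The Neumann problem and Helmholtz decomposition in convex domains, \emph{J. Funct. Anal.} 259 (2010), 2147--2164.
\bibitem{Gia} M. Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton University Press, 1983.
\bibitem{Mey} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, \emph{Ann. Scuola Norm. Sup. Pisa} 17 (1963), 189--206.
\bibitem{S95} Z. Shen, $L^p$ estimates for Schr\"odinger operators with certain potentials, \emph{Ann. Inst. Fourier} 45 (1995), 513--546.
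\bibitem{S05} Z. Shen, Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators, \emph{Ann. Inst. Fourier} 55 (2005), 173--197.
\bibitem{S18} Z. Shen, \emph{Periodic Homogenization of Elliptic Systems}, Birkh\"auser, 2018.
\bibitem{YYY} S. Yang, D. Yang and W. Yuan, Weighted global regularity estimates for elliptic problems with Robin boundary conditions in Lipschitz domains, \emph{J. Differential Equations} 296 (2021); arXiv:2003.07609.
\end{thebibliography}

\end{document}
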